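# The space complexity of coloring with Δ − k colors in one pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-pass semi-streaming algorithms are known for coloring a graph of maximum degree Δ with Δ+1, Δ, or Δ−1 colors. The case of Δ−k colors was open for every k ≥ 2. We settle it for all k. A linear sketch of O(nk log n + n log⁷ n) bits suffices to find a (Δ−k)-coloring or to determine that none exists. The same sketch solves list coloring from arbitrary lists of size deg(v)−k, even if the lists are revealed after the stream. The bound is optimal up to polylogarithmic factors, and up to a constant factor in a wide range.

We also determine how much the absence of large cliques helps. If the clique number is at most Δ−g, then Õ(n + nk²/g) bits suffice, and the second term is necessary for g ≤ Δ/300. In particular, Reed's bound (1−ε)(Δ+1)+εω, unlike Brooks' bound, cannot be attained in semi-streaming space.

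## 1. Introduction

A simple graph G on V = [n] arrives as a stream of edges. We write Δ, ω and χ for its maximum degree, clique number and chromatic number. Õ hides factors polylogarithmic in n, and *semi-streaming* means Õ(n) bits of space.

### Previous results

- Assadi, Chen and Khanna [ACK19] gave a one-pass semi-streaming algorithm for (Δ+1)-coloring. It was extended to (deg+1)-list coloring in [HKNT22] and simplified in [AY26].
- Assadi, Kumar and Mittal [AKM23] proved a streaming Brooks' theorem: Δ-coloring takes O(n log⁷ n) bits.
- Flin and Halldórsson [FH26] gave a semi-streaming (Δ−1)-coloring algorithm for graphs with large Δ and no Δ-clique. They also proved that finding a (Δ−k)-coloring needs Ω(n(k+1)) bits when k < (Δ+1)/2.

Flin and Halldórsson leave open whether n·poly(k, log n) space suffices for k ≥ 2. Assadi and Yazdanyar [AY26] also ask for sublinear algorithms with fewer colors. Both papers point to the structure theory of Molloy and Reed [MR14], which applies for k up to about √Δ.

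### New results

Our first theorem answers the question with linear dependence on k and no restriction on k. An *L-coloring* is a proper coloring in which each vertex v receives a color from its list L(v).

**Theorem 1.** For all n and k ≥ 0 there is a randomized linear sketch of O(nk log n + n log⁷ n) bits with the following property. Fix any graph G and any lists with |L(v)| ≥ deg(v) − k. Given the sketch of G and the lists, with high probability a decoder outputs an L-coloring or correctly reports that none exists. The decoder runs in polynomial time, apart from one call to an offline coloring algorithm on an induced subgraph of G.

In particular, (Δ−k)-coloring can be solved in one pass, with edge insertions and deletions and without knowing Δ, in O(nk log n + n log⁷ n) bits.

Unless NP ⊆ BPP, the decoder cannot be made polynomial in general, since k = Δ−3 is 3-coloring. For Δ-coloring the offline call takes polynomial time, so we also obtain a short proof of the main theorem of [AKM23].

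Reed [Reed98] proved that χ ≤ ⌈(1−ε)(Δ+1)+εω⌉ for an absolute constant ε > 0. One may hope that coloring becomes cheap when ω is far below Δ. The next two theorems quantify this.

**Theorem 2.** Let 0 ≤ k ≤ g and g ≥ 1. There is a randomized linear sketch of Õ(n + nk²/g) bits from which, for every graph with ω ≤ Δ−g, one can with high probability find a (Δ−k)-coloring or correctly report that none exists.

**Theorem 3.** Let n/Δ exceed a sufficiently large constant. Consider one-pass, insertion-only algorithms that know Δ and succeed with probability 2/3.

(a) For 0 ≤ k ≤ Δ−3, deciding (Δ−k)-colorability requires Ω(n(k+1) log(n/Δ)) bits.

(b) For 0 ≤ k ≤ g and 1 ≤ g ≤ Δ/300, finding a (Δ−k)-coloring requires Ω(n(k+1)²/g) bits, even under the promise χ ≤ Δ−g.

Three consequences follow.

1. For log⁶ n ≤ k ≤ Δ−3 and Δ ≤ n^{0.99}, the one-pass space complexity of (Δ−k)-colorability is Θ(nk log n).
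2. If ω ≤ Δ−g and g exceeds an absolute constant, then a (Δ−⌊√g⌋)-coloring, which exists by Reed's theorem, can be found in semi-streaming space. In the range of Theorem 3(b), no semi-streaming algorithm saves more than Õ(√g) colors.
3. For every fixed ε > 0 and large Δ, attaining Reed's bound requires Ω(nΔ) bits. To see this, take g = ⌊Δ/300⌋ and k = ⌊εg⌋−2 in Theorem 3(b).

### The method

We do not classify the obstructions to colorability. We repeatedly delete vertices of low degree and large groups of vertices with nearly equal neighborhoods. All edges at the deleted vertices can be recovered exactly.

The remaining *core* turns out to be colorable from any lists of size deg − k. Hence every coloring of the deleted part extends to the whole graph. A second sketch finds the extension, although the core, its degrees and its lists are unknown during the stream.

Several ingredients have precedents:

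- Sparse recovery of near-cliques is from [AKM23].
- Peeling low-degree vertices from sketches is from [BMN+11]. Elimination of near-twins is studied structurally in [BDSZ24].
- Giving larger samples to later vertices in a random order is from [AY26].
- Creating slack by a random partial coloring goes back to [MR97]. Our treatment of unequal degrees is close to [KP20, HKNT22].
- The side information in the proof of Theorem 3(b) is in the spirit of [DK20].

## 2. Preliminaries

Let λ = ⌈log₂ n⌉. We assume that n exceeds a large constant, since otherwise we can store the graph. "Whp" means with probability 1−n^{−c}, where c can be made any constant by enlarging the other constants. We take union bounds over polynomially many events without comment.

Let β be a large integer constant, let C be an integer constant much larger than β, and put

$$s=C(k+\lambda).$$

N(v) and N[v] denote open and closed neighborhoods.

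**Concentration.** Let X be a sum of independent, or negatively associated, [0,1]-valued variables. Let M be at least a suitable constant times λ; in particular any M ≥ 10⁻⁸s qualifies. By the Chernoff bound, E X ≥ M implies X ≥ 3M/4 whp, and E X ≤ M implies X ≤ 2M whp.

We use three facts about negative association [DR98]:

- Indicators of mutually exclusive events are negatively associated.
- A union of independent negatively associated families is negatively associated.
- Nondecreasing functions of disjoint subfamilies of a negatively associated family are negatively associated.

**Sparse recovery.** We work over a prime field of size between n+1 and 2n. Let Φ_t be the 2t×n Vandermonde matrix. Any 2t of its columns are independent, so at most one t-sparse vector has a given image. Syndrome decoding finds that vector, if it exists, in polynomial time and O(tλ) space (see [AKM23]).

Let x_v be the indicator vector of N[v]. Any linear image of x_v can be maintained under edge insertions and deletions.

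The sizes of our sketches depend only on their random coins. We bound these sizes whp, and the algorithm aborts if a bound is exceeded.

## 3. Peeling

In a graph F, call u a *twin* of v if |N_F[u] △ N_F[v]| ≤ s. Every vertex is its own twin. Call v *removable* if deg_F(v) < s or if v has more than deg_F(v)/4 twins.

Start with R = V. While G[R] has a removable vertex, take the least such vertex v. If its degree in G[R] is below s, delete v from R. Otherwise delete all its twins in G[R].

Let H be the set of all deleted vertices, and call G−H the *core*. The process depends only on G and s. Every vertex of the core has core degree d ≥ s and at most d/4 twins in the core.

**Lemma 4.** From a sketch of O(nsλ + nλ³) bits one can whp compute, in polynomial time, the set H and an O(nsλ)-bit representation of all edges incident with H.

*Proof.* Let Ψ be a uniformly random matrix with C rows and n columns. For each v, store deg(v), Φ_s x_v and Ψx_v.

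For each i = 0,…,λ+3, put each vertex in a set S_i independently with probability min(1, Cλ/2^i). Store Φ_{2^i}x_v for each v ∈ S_i. Whp each value of i costs O(nλ²) bits.

We simulate the peeling, maintaining all edges incident with V∖R. By subtracting these edges we obtain the same sketches and degrees for G[R]. Write x_v^R for the indicator of N[v]∩R.

To test whether u and v are twins, decode Φ_s(x_u^R−x_v^R). Accept if the result is an s-sparse vector whose image under Ψ equals Ψ(x_u^R−x_v^R). For twins, the test accepts and returns the exact difference. For other pairs, the decoded vector is wrong and does not depend on Ψ, so it is accepted with probability at most n^{−C}.

The true sequence of sets R is deterministic, and at most n³ tests are made along it. Whp all of them are correct. We can therefore identify the vertex v chosen at each step. Let d be its degree in G[R], and let T be its set of twins.

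If d < s, we decode x_v^R directly.

Otherwise |T| > d/4, and x_u^R has at most d+1+s ≤ 3d nonzero entries for every u ∈ T. Choose i with 3d ≤ 2^i < 6d. The set T is determined by G and has more than 2^i/24 elements, so whp it contains some u ∈ S_i. Decode x_u^R. The known differences then give x_w^R for every w ∈ T.

We record the support of x_v^R, which has at most 4|T| elements, and a difference of size at most s for each twin. In both cases we spend O(sλ) bits per deleted vertex. ∎

## 4. A sketch for color conflicts

Each vertex v independently draws U_v uniformly from {1/n, 2/n, …, 1}. It then draws two batches of independent uniform λ-bit strings:

- a *first batch* of Cλ strings;
- a *second batch* of ⌈Cλ/U_v⌉ strings.

Let m_v be the number of strings of v, and let m̄ = ⌈E m_v⌉ = O(λ²). Since m_v = O(nλ) always holds, the Chernoff bound gives Σ_v m_v = O(nλ²) whp.

For 0 ≤ ℓ ≤ λ, let Γ_ℓ(v) be the set of vertices u ≠ v such that some string of u and some string of v have the same ℓ-bit prefix. Put t_v = Cλ m_v m̄. For every v and ℓ, we store the image under Φ_{t_v} of the indicator of N(v)∩Γ_ℓ(v). The total size is

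$$O\Big(\lambda^3\,\bar m\sum_v m_v\Big)=O(n\lambda^7).$$

**Lemma 5.** Fix v, ℓ and a set N′ with |N(v) △ N′| ≤ 6λ2^ℓ, independently of the randomness of this section. Given N′, the decoder whp recovers N(v)∩Γ_ℓ(v).

*Proof.* Condition on the strings of v. The events u ∈ Γ_ℓ(v) are independent, and each has probability at most m_v m̄ 2^{−ℓ}. So whp at most t_v elements of N(v) △ N′ lie in Γ_ℓ(v). Subtract the sketch of N′∩Γ_ℓ(v) from the stored sketch and decode. ∎

After the stream, the decoder gives each color c an independent uniform λ-bit label h(c). Say that c is *ℓ-visible* to v if h(c) has the same ℓ-bit prefix as a string of v.

Suppose one color is ℓ-visible to v and ℓ′-visible to u ≠ v, where ℓ ≤ ℓ′. Then u ∈ Γ_ℓ(v). This gives the following principle.

> **(P)** Suppose Lemma 5 has been applied successfully to (v,ℓ) and to (u,ℓ′). If some color is ℓ-visible to v and ℓ′-visible to u, then the decoder knows whether uv is an edge.

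## 5. The coloring procedure

In this section F is an induced subgraph of G. Degrees, neighborhoods and twins refer to F. Each vertex v has an integer d(v) and a list L(v) satisfying

$$\max(s,\deg v)\le d(v)\le n,\qquad |L(v)|=d(v)-k .$$

These data are fixed independently of the randomness of Section 4. Note that |L(v)| ≥ 0.99 d(v).

We analyze the procedure as if F were known. Sections 6 and 7 explain how the decoder simulates it.

### 5.1 Definition

Define ℓ_v by 2^{ℓ_v} ≤ |L(v)|/λ < 2^{ℓ_v+1}. Then

$$d(v)\le 3\lambda 2^{\ell_v}.\tag{1}$$

Partition L(v) into 2^{ℓ_v} *buckets* according to the ℓ_v-bit prefixes of the labels. Each bucket has expected size less than 2λ, so whp all buckets have size at most βλ. Fix such an h. A *candidate* of v is a color of L(v) that is ℓ_v-visible to v.

**Proposals.** Each vertex v selects a color π(v) by rejection sampling. For each first-batch string in turn, it draws j uniformly from [βλ]. If the bucket named by the string has a j-th color, it takes that color and stops.

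An attempt returns each color of L(v) with the same probability, and it succeeds with probability at least 1/β. If all attempts fail, v takes a uniform color of L(v). Thus the π(v) are independent and exactly uniform, and they are independent of the U_v and of the second batches. Whp every π(v) is a candidate of v.

**Roles.** Let p = 1/100. Each vertex is independently *active* with probability p, *reserved* with probability p, and *idle* otherwise. Reserved vertices have a special use only in Section 7.

**Trial.** Each active vertex v takes the color π(v), unless it has an active neighbor w with π(w) = π(v) and d(w) ≥ d(v). In that case we say that v is *beaten*. The result is a proper partial coloring.

**Greedy.** Process the uncolored vertices in decreasing order of

$$\kappa(v)=d(v)(9+U_v),$$

breaking ties by index. Give each vertex its least candidate that is not used by a neighbor.

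Let later(v) be the number of idle neighbors u with κ(u) < κ(v). For a partial coloring, let sav(v) be the number of colored neighbors of v minus the number of distinct colors of L(v) that they use. This quantity is nonnegative and never decreases as more vertices are colored. The *slack* of v is

$$\sigma(v)=\big(d(v)-\deg v\big)+\operatorname{later}(v)+\operatorname{sav}(v).$$

### 5.2 Slack

Fix v and write d = d(v). Put

$$W=\{u\in N(v): d(u)>0.9d\},\qquad o(u)=\frac{|L(u)\setminus L(v)|}{|L(u)|},$$

$$\mu=p\sum_{u\in W}o(u)\;+\;p^2\sum_{\substack{\{u,w\}\subseteq W\\ uw\notin E(F)}}\frac{|L(u)\cap L(w)|}{|L(u)|\,|L(w)|},$$

where the last sum is over pairs of distinct vertices. Comparing list sizes gives

$$o(u)\ge \frac{d(u)-d}{d(u)}.\tag{2}$$

**Lemma 6.** If μ ≥ 10⁻⁶s, then whp sav(v) ≥ μ/2 after Trial.

*Proof.* Say that u *tries* c if u is active and π(u) = c. A *witness* for c is either a nonadjacent pair in W or, when c ∉ L(v), a single vertex of W. A witness *occurs* if all its vertices try c. Then μ is the expected number of occurring witnesses, summed over all colors.

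Let X_c indicate that some witness for c occurs. Let Y_c indicate that some witness for c occurs and contains a beaten vertex.

If n_c neighbors of v end up with color c, then

$$\operatorname{sav}(v)=\sum_c\big(n_c-\mathbf 1[c\in L(v),\ n_c\ge1]\big).$$

Every term is nonnegative, and the term of c is at least 1 when X_c = 1 and Y_c = 0. Hence sav(v) ≥ ΣX_c − ΣY_c.

The expected number of vertices of W that try c is at most dp/(0.89d) ≤ 2p. So, given that a witness for c occurs, with probability at least 1−2p no other vertex of W tries c. For different witnesses for c, these outcomes are disjoint. Therefore E ΣX_c ≥ 0.98μ.

For any u, the expected number of neighbors w with d(w) ≥ d(u) that try c is at most d(u)p/(0.99d(u)) ≤ 2p. A witness is an independent set of at most two vertices, so these neighbors lie outside it. Therefore E ΣY_c ≤ 4pμ = 0.04μ.

The indicators of the events "u tries c" are negatively associated. Both X_c and Y_c are nondecreasing functions of the indicators for the color c alone. So each of the families (X_c) and (Y_c) is negatively associated. Whp ΣX_c ≥ 0.7μ and ΣY_c ≤ 0.1μ. ∎

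Let γ = 10⁻⁷. Since C is large, k ≤ γs/2.

**Lemma 7.** After Trial, whp the following hold for every v.

(a) If U_v d(v) ≥ s, then σ(v) ≥ γU_v d(v).

(b) If v has at most d(v)/4 twins, then σ(v) ≥ γs.

*Proof of (a).* Condition on U_v = θ, where θd ≥ s. Call a neighbor u *high* if d(u) ≥ (1+θ/20)d. By (2), a high neighbor has o(u) ≥ θ/21. If there are at least d/2 high neighbors, then μ ≥ pθd/42, and Lemma 6 suffices.

Otherwise, d − deg v plus the number of non-high neighbors exceeds d/2. A non-high neighbor u with U_u ≤ θ/2 satisfies

$$\kappa(u)<d(1+\theta/20)(9+\theta/2)<d(9+\theta)=\kappa(v).$$

Since nθ ≥ 2, we have Pr[U_u ≤ θ/2] ≥ θ/3. So the non-high neighbors contribute to later(v) independently, each with probability at least θ/4. Whp σ(v) ≥ θd/16.

*Proof of (b).* There are four cases.

*Case 1: |W| ≤ d − s/16.* Every neighbor u ∉ W has κ(u) ≤ 9d < κ(v), and it is idle with probability 0.98. The number of these neighbors plus d − deg v is at least s/16. Whp σ(v) ≥ s/32.

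In the remaining cases we show that μ ≥ 10⁻⁶s, which suffices by Lemma 6.

*Case 2: at least s/16 vertices of W have o(u) > 1/8.* Then μ ≥ ps/128.

*Case 3: at least d/4 neighbors have d(u) ≥ d + s/4.* By (2), each has o(u) ≥ s/(5d). So μ ≥ ps/20.

*Case 4: none of the above.* Call a neighbor u *good* if u ∈ W and o(u) ≤ 1/8. More than d − s/8 neighbors are good, and fewer than s/8 are not.

A good u satisfies |L(u)∩L(v)| ≥ (7/8)(0.89d) ≥ 3d/4 and |L(u)| ≤ 8d/7. Hence any two good vertices share at least d/2 colors. Each nonadjacent good pair therefore contributes at least p²/(3d) to μ.

At least d − s/8 − d/4 − d/4 ≥ 3d/8 good vertices u are not twins of v and have d(u) < d + s/4. For such a vertex u we have deg u − deg v < s/4 + s/16, and so

$$|N[v]\setminus N[u]|=\frac{|N[u]\,\triangle\, N[v]|-(\deg u-\deg v)}{2}>\frac{11s}{32}.$$

The vertices of this set are neighbors of v that are distinct from and nonadjacent to u. At least 7s/32 of them are good. So there are at least ½·(3d/8)·(7s/32) ≥ ds/25 nonadjacent good pairs. This gives μ ≥ p²s/75 ≥ 10⁻⁶s. ∎

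### 5.3 Completion

**Lemma 8.** Suppose Greedy starts from a proper partial coloring that was obtained without looking at the second-batch strings and that colors no idle vertex. Suppose also that every uncolored vertex satisfies

$$\sigma(v)\ge\gamma\max\big(s,\;U_vd(v)\big).\tag{3}$$

Then whp Greedy colors all of F.

*Proof.* When v is processed, at most deg v − later(v) of its neighbors are colored. So the number of colors of L(v) that are not used by its neighbors is at least

$$d(v)-k-\big(\deg v-\operatorname{later}(v)-\operatorname{sav}(v)\big)=\sigma(v)-k\ge \gamma U_vd(v)/2 .$$

There are at most d(v)/λ buckets, each of size at most βλ. So these unused colors meet at least a γU_v/(2β) fraction of the buckets.

The second batch of v has not yet been examined. All its strings miss those buckets with probability at most exp(−γCλ/(2β)). ∎

## 6. Proof of Theorem 1

Maintain the sketches of Sections 3 and 4 with independent randomness. Their total size is O(nsλ + nλ⁷) = O(nk log n + n log⁷ n). They do not depend on Δ or on the lists.

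Use Lemma 4 to recover H and its incident edges. Run a deterministic offline algorithm to find an L-coloring φ of G[H]. If there is none, then G is not L-colorable, and we report this.

Otherwise let F = G−H and d(v) = deg_F(v). For each v ∉ H, remove from L(v) the colors that φ gives to neighbors of v. At least

$$\deg_G(v)-k-|N_G(v)\cap H|=d(v)-k$$

colors remain. Keep the first d(v)−k of them. The graph F and the new lists are deterministic functions of G and L, so Section 5 applies.

Every vertex of the core has at most d(v)/4 twins. So Lemma 7 gives (3) after Trial, and by Lemma 8 Greedy completes the coloring of F. Together with φ, this is an L-coloring of G.

It remains to simulate Trial and Greedy. For each v ∉ H, apply Lemma 5 with ℓ = ℓ_v and N′ = N_G(v)∩H. Its hypothesis holds by (1). By (P), the decoder now knows every edge of F whose endpoints have a common candidate. Whp both steps use only candidates, so no other edge affects them.

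For (Δ−k)-coloring, read Δ from the degree counters and take L(v) = [Δ−k]. The decoder then also stays within the space bound. Exhaustive search on G[H] needs O(nλ) additional bits, residual lists are recomputed when needed, and at most Σ_v t_v edges of F are recovered. ∎

## 7. Proof of Theorem 2

If g < sλ⁵, then either k ≤ λ or g < 2Ckλ⁵. In both cases k = Õ(1 + k²/g), and Theorem 1 suffices. So assume Δ > g ≥ sλ⁵. In this range we find a coloring in polynomial time.

Put q = Δ−k. We use Section 5 without peeling, taking F = G, d(v) = Δ and L(v) = [q]. All vertices then have the same level ℓ_v = ℓ. The decoder applies Lemma 5 at this level with N′ = ∅.

Lemma 7(b) does not cover vertices with many twins. To give them slack, we add a step between Trial and Greedy in which nonadjacent pairs receive equal colors.

### 7.1 Additional sketches

Let τ = sλ³ and ρ = λ⁻². We keep the sketches of Sections 3 and 4 and make three additions.

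- Each vertex draws a *third batch* of λ⁵ strings. These count toward m_v and Γ_ℓ. Lemma 5 is unchanged, and its sketch still has size Õ(n).
- We store a second-moment sketch [AMS99] of each x_v, of Õ(1) bits. For any fixed set K, it whp estimates ‖x_v−1_K‖₂² = |N[v] △ K| within a factor of 2.
- Each vertex is *marked* independently with probability sλ⁵/g. For each marked v we store Φ_{6τ}x_v.

Whp the total size is Õ(n + ns²/g) = Õ(n + nk²/g).

### 7.2 The pairing step

Choose i with Δ < 2^i ≤ 2Δ, and recover N[r] for every r ∈ S_i. Whp every closed neighborhood contains O(λ) vertices of S_i, and every vertex with more than Δ/4 twins has a twin in S_i. Fix such a set S_i. Call r ∈ S_i a *center* if deg r ≥ Δ−2s.

Each reserved vertex u joins at most one group E_r, choosing each center r ∈ N[u] with probability ρ/p. These probabilities sum to O(1/λ), so this is well defined. The groups are disjoint, and E_r contains each vertex of N[r] independently with probability ρ.

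For u ∈ E_r, put a(u) = |N[r]∖N[u]| and D(u) = |N[r] △ N[u]|. Since deg u − deg r ≤ 2s,

$$a(u)\le D(u)\le 2a(u)+2s.\tag{4}$$

Compute an estimate δ(u) with D(u) ≤ δ(u) ≤ 2D(u). We define the colors *allowed* for u by two rules.

- Let ℓ′_u = min(ℓ, ⌊log₂ max(1, δ(u))⌋). Every color that is ℓ′_u-visible to u is allowed. The decoder applies Lemma 5 to (u, ℓ′_u) with N′ = N[r]∖{u}. This is valid: if ℓ′_u = ℓ then D(u) ≤ 2Δ ≤ 6λ2^ℓ, and otherwise D(u) < 2^{ℓ′_u+1}.
- If u is marked and δ(u) ≤ 6τ, then every color is allowed. In this case the decoder recovers all of N[u] from Φ_{6τ}(x_u − 1_{N[r]}).

We process the centers one at a time, in *rounds*. In the round of r, consider ordered pairs (u,w) of distinct nonadjacent vertices of E_r.

- The *color* of the pair is π(w).
- The pair is *free* if, at the start of the round, no neighbor of u or w has that color.
- The pair is *usable* if it is free and its color is allowed for u.
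- A family of pairs is *separate* if the pairs are vertex-disjoint and have distinct colors.

Choose a maximal separate family of usable pairs, and give both vertices of each pair its color. The coloring remains proper.

Whp every color considered for a vertex is either a candidate of it or allowed for it. By (P) and the second rule, the decoder knows whether two vertices sharing such a color are adjacent. So it can simulate Trial, the pairing step and Greedy.

**Lemma 9.** Whp every round colors at least 3s pairs.

*Proof.* A chosen pair shares a vertex or a color with at most three members of any separate family. So it suffices to exhibit a separate family of 9s usable pairs.

Whp the roles, groups and marks satisfy the following.

1. Every closed neighborhood contains at most Δ/20 non-idle vertices.
2. If u ∈ E_r and a(u) ≥ τ, then |E_r∖N[u]| ≥ ρa(u)/2.
3. E_r contains 100s disjoint nonadjacent pairs (u,w) with u marked.

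Properties 1 and 2 follow from the Chernoff bound, since ρτ = sλ.

For property 3, fix a maximal matching in the complement of G[N[r]], and order each of its pairs arbitrarily. The unmatched vertices form a clique, so the matching has at least (g−2s)/2 ≥ g/4 pairs. Each pair independently lies in E_r and has its first vertex marked with probability ρ²sλ⁵/g. The expected number of such pairs is at least sλ/4, which gives property 3.

Condition on these choices, on the estimates, and on the coloring at the start of the round. The strings and proposals of the vertices in E_r have not influenced that coloring, so they are still fresh. We use the following observation.

> **(∗)** Fix j ≥ s nonadjacent pairs in E_r whose second vertices are distinct. Whp some j/4 or more of them are free and have distinct colors.

To prove it, reveal the proposals of the second vertices in turn. By property 1, at most 3Δ/20 ≤ q/2 colors are used by a neighbor of the current pair or were revealed earlier. So each pair succeeds with conditional probability at least 1/2, and (∗) follows by comparison with a binomial variable.

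Suppose first that at least 50s of the pairs in property 3 have a(u) < τ. By (4), these have δ(u) ≤ 6τ, so every color is allowed for u. Then (∗) gives the required family.

Otherwise there is a set J ⊆ E_r of 9s vertices with a(u) ≥ τ. Reveal all proposals in E_r. By property 2 and (∗), whp each u ∈ J has a set W_u of at least ρa(u)/8 vertices w such that the pairs (u,w) are free and have distinct colors.

Whp only O(λ) of these colors have labels with any given ℓ′_u-bit prefix. If ℓ′_u = ℓ, this is the bucket bound. Otherwise, at most βλ2^{ℓ−ℓ′_u} ≤ βq2^{−ℓ′_u} colors of [q] have that prefix, and a(u) < 2^{ℓ′_u+1}. So the expected number of vertices of E_r∖N[u] that propose such a color is at most 2β, and the Chernoff bound applies.

Now choose partners for the vertices u ∈ J in turn. Discard from W_u the vertices of J and the vertices whose color has already been chosen. This removes at most 18s ≤ ρa(u)/16 vertices.

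The labels of the remaining colors have Ω(ρa(u)/λ) distinct prefixes, out of 2^{ℓ′_u} ≤ δ(u) ≤ 6a(u) possible prefixes. Each third-batch string of u matches one of them with probability Ω(λ⁻³). There are λ⁵ such strings, all fresh, so whp some remaining pair (u,w) is usable. Choose it. This produces a separate family of 9s usable pairs. ∎

### 7.3 Completion

Let v be uncolored after the pairing step. We claim that σ(v) ≥ γs. This is immediate if deg v ≤ Δ−s, and it follows from Lemma 7(b) if v has at most Δ/4 twins.

Otherwise v has a twin r ∈ S_i, and deg r ≥ deg v − s > Δ−2s. So r is a center. At most s vertices of N[r] lie outside N[v], and v belongs to no colored pair. By Lemma 9, at least 2s disjoint monochromatic pairs lie inside N(v). Hence sav(v) ≥ 2s, which proves the claim.

Together with Lemma 7(a), the claim gives (3).

The pairing step colors no idle vertex. It reads the second batches only through the visibility test in the first rule. We therefore restrict that test to third-batch strings. This does not affect the simulation or Lemma 9, whose proof used only those strings to establish visibility. Lemma 8 now applies and completes the coloring. ∎

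## 8. Proof of Theorem 3

In both parts, Alice streams her edges and sends the S-bit memory state M to Bob, who finishes the stream. No edge is inserted twice.

### Part (a)

Put q = Δ−k ≥ 3, a = k+1, b = ⌊n/(4a)⌋ and t = ⌊√(n/Δ)/100⌋. Then t²/b ≤ 0.001. By running a constant number of copies, we may assume that the error probability is at most 0.01.

**The instance.** Alice has a bipartite graph with sides A and B. Each side consists of a groups of b vertices. Between each group of A and each group of B she places an independent uniform perfect matching. Her graph is a-regular and has ν = a²b = Ω(na) edges. Note that |A×B| = νb.

Bob has pairs e_1,…,e_t ∈ A×B. If they are not vertex-disjoint, he outputs 0. Otherwise, for each i he adds a new clique on q−1 vertices and joins it completely to both endpoints of e_i. He outputs 1 if the algorithm says that the graph is q-colorable.

The graph fits on n vertices and has maximum degree a+q−1 = Δ. Every q-coloring gives the two endpoints of e_i the same color. So the graph is not q-colorable if some e_i is an edge.

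If Bob's 2t endpoints span none of Alice's edges, then the graph is q-colorable. Give these endpoints color 3, the rest of A color 1, and the rest of B color 2. Color each new clique with the q−1 colors other than 3.

**Two distributions.** When the e_i are independent and uniform, Bob outputs 1 with probability at least 0.99 − 2t²/b ≥ 0.98. When one uniformly chosen e_i is replaced by a uniform edge of Alice, he outputs 1 with probability at most 0.01. Fix the algorithm's coins so that the first probability exceeds the second by at least 0.8.

For a fixed message M, let f ∈ {0,1} be Bob's output on independent uniform pairs. Define

$$z_M(e)=\mathbb E f-\frac1t\sum_{i=1}^t\mathbb E[f\mid e_i=e].$$

The variables E[f | e_i] − E f are the projections of f onto mutually orthogonal subspaces. So their variances sum to at most Var f ≤ 1/4. By convexity, z_M(e)² has mean at most 1/(4t) over uniform e. Hence the set D_M = {e : z_M(e) ≥ 1/2} has at most νb/t elements.

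For a random edge e of Alice's random graph, E z_M(e) ≥ 0.8. Since z_M ≤ 1, we get Pr[e ∈ D_M] ≥ 0.6. So with probability at least 0.2, the set D_M contains at least r = ⌈ν/2⌉ of her edges.

**Counting.** Any j specified pairs all lie in a uniform perfect matching of K_{b,b} with probability at most (b−j)!/b! ≤ (3/b)^j. So a fixed set D of at most νb/t pairs contains r of Alice's edges with probability at most

$$\binom{|D|}{r}\Big(\frac 3b\Big)^r\le\Big(\frac{18}{t}\Big)^r .$$

A union bound over the messages gives 2^S(18/t)^r ≥ 0.2. Therefore S = Ω(ν log t) = Ω(n(k+1) log(n/Δ)). ∎

### Part (b)

Put a = ⌊k/2⌋+1 ≤ g and t = 100g.

**The instance.** Take ⌊n/(4a)⌋ disjoint copies of K_{a,a}, and call their ν ≥ na/8 edges *slots*. Alice has an independent uniform bit X_e for each slot e. She inserts e if X_e = 1.

Bob has a uniformly random sequence e_1,…,e_t of vertex-disjoint slots. He forms a set K of Δ+2−a vertices, consisting of their 2t endpoints and new vertices. He is also given the bits of all slots inside K other than e_1,…,e_t.

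He inserts every pair inside K that is not already an edge and is not one of the e_i. He also adds a disjoint star with Δ leaves.

A vertex of K has at most Δ+1−a neighbors inside K and at most a−1 outside it. So the maximum degree is exactly Δ. The non-edges of K are precisely the e_i with X_{e_i} = 0.

By Chebyshev's inequality, with probability at least 0.98 there are at least g+1 such non-edges. In that case K can be colored with Δ−g colors. This coloring extends greedily to Alice's other vertices, whose degrees are at most a, and the star needs only two colors. So the promise holds.

Every (Δ−k)-coloring makes at least |K| − (Δ−k) = k+2−a ≥ a of the pairs e_i monochromatic. Bob outputs a set I of exactly a such indices, or an arbitrary set of a indices if he finds fewer. With probability at least 0.6, we have X_{e_i} = 0 for all i ∈ I. Fix the algorithm's coins so that this remains true.

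**Information.** Let Y_i consist of the slots e_j for j ≠ i, together with the bits of all slots that touch one of them. At most 2ta ≤ ν/2 bits are revealed in this way. Given Y_i, the other bits are independent and uniform, and e_i is uniform among their slots, independently of Alice's input.

Mutual information is superadditive over independent bits, so

$$\mathrm I\big(X_{e_i};M\mid Y_i,e_i\big)\le 2S/\nu .$$

Put b_i = Pr[X_{e_i} = 0 | M, Y_i, e_i] − 1/2. The binary entropy function satisfies 1 − H₂(1/2+x) ≥ 2x². Hence E b_i² ≤ S/ν.

For every i, the triple (M, Y_i, e_i) determines everything Bob knows, and so it determines I. By Cauchy–Schwarz,

$$0.1a\le\mathbb E\sum_{i\in I}\Big(\mathbf 1[X_{e_i}=0]-\tfrac12\Big)=\mathbb E\sum_{i\in I}b_i\le\sqrt{a\cdot tS/\nu}.$$

Therefore S ≥ aν/(100t) = Ω(n(k+1)²/g). ∎

## References

- **[ACK19]** S. Assadi, Y. Chen, S. Khanna. Sublinear algorithms for (Δ+1) vertex coloring. SODA 2019.
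- **[AKM23]** S. Assadi, P. Kumar, P. Mittal. Brooks' theorem in graph streams: a single-pass semi-streaming algorithm for Δ-coloring. TheoretiCS, 2023. arXiv:2203.10984.
- **[AMS99]** N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. J. Comput. Syst. Sci., 1999.
- **[AY26]** S. Assadi, H. Yazdanyar. Simple sublinear algorithms for (Δ+1) vertex coloring via asymmetric palette sparsification. TheoretiCS, 2026. arXiv:2502.17629.
- **[BDSZ24]** É. Bonnet, J. Duron, J. Sylvester, V. Zamaraev. Symmetric-difference (degeneracy) and signed tree models. arXiv:2405.09011.
- **[BMN+11]** F. Becker, M. Matamala, N. Nisse, I. Rapaport, K. Suchan, I. Todinca. Adding a referee to an interconnection network: what can(not) be computed in one round. arXiv:1009.4447.
- **[DK20]** J. Dark, C. Konrad. Optimal lower bounds for matching and vertex cover in dynamic graph streams. CCC 2020.
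- **[DR98]** D. Dubhashi, D. Ranjan. Balls and bins: a study in negative dependence. Random Structures & Algorithms, 1998.
- **[FH26]** M. Flin, M. M. Halldórsson. Beyond Brooks: (Δ−1)-coloring in semi-streaming. arXiv:2605.07774.
- **[HKNT22]** M. M. Halldórsson, F. Kuhn, A. Nolin, T. Tonoyan. Near-optimal distributed degree+1 coloring. STOC 2022.
- **[KP20]** T. Kelly, L. Postle. A local epsilon version of Reed's conjecture. arXiv:1911.02672.
- **[MR97]** M. Molloy, B. Reed. A bound on the strong chromatic index of a graph. J. Combin. Theory B, 1997.
- **[MR14]** M. Molloy, B. Reed. Colouring graphs when the number of colours is almost the maximum degree. J. Combin. Theory B, 2014.
- **[Reed98]** B. Reed. ω, Δ, and χ. J. Graph Theory, 1998.
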